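\documentclass[aps,rmp,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setcitestyle{super,sort&compress,comma}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Exact limits of counterfactual communication at finite coupling to the transmission channel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The trace left by a photon in counterfactual communication is usually expanded in the coupling to the environment, and protocols are designed to cancel the leading term. We treat the coupling exactly, assuming that each passage through the channel marks a fresh environment with probability $\epsilon^2$. Suppose that a shutter is used to send the two bit values with success probabilities $p_0$ and $p_1$. We prove that the smallest trace possible with $n$ uses of the channel falls as $n^{-K}$, where $K$ is the integer part of $\ln(p_0+p_1-p_0p_1)/\ln(1-\epsilon^2)$, whenever this ratio exceeds one and is not an integer. The bound holds for every strategy of the receiver, and a single photon in a passive interferometer attains the exponent. Communication that meets the weak trace criterion is therefore possible for every $\epsilon<1$, with an optimal failure probability of $\epsilon\sqrt{2-\epsilon^2}$. We also solve the problem for any finite set of reflection amplitudes. Replacing the shutter by a phase flip lowers the optimal failure probability to $\epsilon^2+O(\epsilon^4)$.
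\end{abstract}

\maketitle

A particle that carries a message disturbs, however slightly, the medium through which it travels. Interaction-free measurement \cite{EV} shows that one can nevertheless learn of the presence of a distant shutter from a photon that leaves no such trace. Nested interferometers and the quantum Zeno effect were used to extend this to both values of a bit \cite{Hosten,Salih13}, but Vaidman showed that these protocols leave a trace when the shutter is absent \cite{V15}.

Aharonov and Vaidman (AV) repaired the protocols by placing two inner interferometers in series \cite{AV}. The photon must then be marked in both to bring a mark to the detector, so the trace vanishes to first order in the coupling $\epsilon$. Pan \emph{et al.}\ \cite{Pan} demonstrated this cancellation in a setup that loses most of its photons, and proposed the Zeno effect as a remedy. Xing \emph{et al.}\ \cite{Xing} have since implemented a Zeno version, and Salih \cite{Salih23} suggested repeating the AV step to reduce the trace further.

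The cancellation in these protocols concerns the limit $\epsilon\to0$ for a fixed device. A given channel, however, has a fixed $\epsilon$, and it is the device that can be enlarged. The two limits are different, because a long interferometer accumulates the decoherence that the expansion neglects. It is then unclear whether a small trace is compatible with a high probability of success.

The meaning of `small' also needs care. A photon that is simply reflected by the sender in an equal superposition of $n$ paths, and is detected in the same superposition, leaves a trace with probability only $\epsilon^2/n$. Nobody would call this counterfactual. The weak trace criterion for a protocol that uses the channel $n$ times therefore asks for a trace much smaller than $\epsilon^2/n$ \cite{V15,Wander}.

In this paper we find, at every coupling strength, the success probabilities for which this criterion can be met. More generally, we find the optimal power of $n$ with which the trace can decay. This power is an integer, and it rises in steps as the success probability is lowered.

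The mechanism is simple. A Zeno interferometer works by being sensitive to the amplitude that returns from the channel. A small trace requires the opposite: the output must be flat, as a function of that amplitude, around the value that it takes in an open channel. The output is a bounded analytic function, so if it is very flat when the channel is open, it cannot change much when the channel is blocked. The Schwarz lemma gives the exact price of each order of flatness, and we build interferometers that come arbitrarily close to this price.

\subsection*{Results}

\noindent\textbf{Protocols and their traces.}
Alice may use the channel $n$ times. Bob encodes a message $b$ in a reflection amplitude $z_b$, with $|z_b|\le1$, which he keeps fixed during the run. A photon that he does not reflect is absorbed. A mirror with a shutter corresponds to $z_0=1$ and $z_1=0$.

We adopt the trace model of AV \cite{AV}. Each use $j$ has its own environment, on which a round trip of the photon acts by a unitary $V_j$ with
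\begin{equation}
V_j\ket{\chi}=\eta\ket{\chi}+\epsilon\ket{\chi^\perp},\qquad \eta=\sqrt{1-\epsilon^2}.
\end{equation}
The coupling $0<\epsilon<1$ is known and need not be small. We call an environment found in $\ket{\chi^\perp}$ marked.

Alice may have any number of photons and any quantum memory, with each passage of a photon counted as one use. By deferring her measurements, as in Ref.~\cite{MJ}, we describe her strategy by a state $\ket\psi$, unitaries $U_0,\dots,U_n$, a projector $\Pi$ onto the states in which a photon is sent, and final orthogonal projectors $D_b$. Outcome $D_b$ means that she accepts the run and reads $b$. All other outcomes are discarded. With $D=\sum_bD_b$, define the vector
\begin{equation}
\begin{split}
P(x_1,\dots,x_n)={}&DU_n(1-\Pi+x_n\Pi)\cdots\\
&\cdots U_1(1-\Pi+x_1\Pi)U_0\ket\psi .
\end{split}
\end{equation}
It is multi-affine, that is, of degree at most one in each $x_j$. Its diagonal $F(w)=P(w,\dots,w)$ is a polynomial with $\|F(w)\|\le1$ for $|w|\le1$.

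The accepted state with no absorption is obtained by setting $x_j=z_bV_j$. Put $w_b=\eta z_b$, and write $\partial_SP(w)$ for the mixed derivative in the variables of a set $S$, evaluated at $(w,\dots,w)$. The state is then exactly
\begin{equation}\label{state}
\sum_{S\subseteq\{1,\dots,n\}}(\epsilon z_b)^{|S|}\,\partial_SP(w_b)\otimes\ket S ,
\end{equation}
where in $\ket S$ the environments in $S$, and no others, are marked.

Given $b$, the accepted runs are of three kinds.
\begin{itemize}
\item With the \emph{success probability} $p_b=\|D_bF(w_b)\|^2$, Alice reads the correct message and there is no mark or absorption.
\item With probability $e_b=\|F(w_b)\|^2-p_b$, she reads a wrong message and there is no mark or absorption.
\item With probability $T_b$, she accepts and there is at least one mark or absorption.
\end{itemize}
We call $T=\max_bT_b$ the \emph{trace}. As required in Ref.~\cite{Wander}, it includes all accepted outcomes, right or wrong. Conditioning on acceptance multiplies $T_b$ by at most $1/p_b$.

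Let $F_k(w)=F^{(k)}(w)/k!$. Since $F_k(w)=\sum_{|S|=k}\partial_SP(w)$, Eq.~\eqref{state} and the Cauchy--Schwarz inequality give
\begin{equation}\label{key}
\begin{split}
T_b&\ge\sum_{S\neq\emptyset}|\epsilon z_b|^{2|S|}\|\partial_SP(w_b)\|^2\\
&\ge\sum_{k=1}^n|\epsilon z_b|^{2k}\binom nk^{-1}\|F_k(w_b)\|^2 .
\end{split}
\end{equation}
The first line is an equality if no run with an absorption is accepted. The second shows that a trace much smaller than $n^{-K}$ forces the first $K$ derivatives of $F$ at $w_b$ to be small, if $z_b\ne0$.

\medskip
\noindent\textbf{Communication with a shutter.}
For the shutter, the success probabilities enter only through
\begin{equation}
r=1-(1-p_0)(1-p_1)=p_0+p_1-p_0p_1 .
\end{equation}

\noindent\textbf{Theorem 1.} \emph{Let $z_0=1$, $z_1=0$, and let $K\ge1$ be an integer.}

\emph{(a) Every protocol with $n\ge1$ uses of the channel obeys}
\begin{equation}\label{bound}
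r\le\eta^{2K+2}+2(\sqrt{e_0}+\sqrt{e_1})+17\sqrt T\Big(\frac{4n}{\epsilon^2}\Big)^{K/2}.
\end{equation}

\emph{(b) Let $p_0,p_1\in(0,1)$ satisfy $r<\eta^{2K}$. There are integers $m$ and $L$ such that, for every integer $R\ge1$, a single photon in a passive interferometer with $n=KLmR$ uses achieves these success probabilities with $e_0=e_1=T_1=0$ and}
\begin{equation}\label{upper}
T_0\le LR^{-K}.
\end{equation}

The proofs are in Methods. Let $T_{\min}(n)$ be the infimum of the trace over protocols with $n$ uses, success probabilities at least $p_0$ and $p_1$, and $e_0=e_1=0$. If $\eta^{2K+2}<r<\eta^{2K}$, the two parts of the theorem match:
\begin{equation}\label{main}
T_{\min}(n)=\Theta(n^{-K}),\qquad
K=\left\lfloor\frac{\ln(p_0+p_1-p_0p_1)}{\ln(1-\epsilon^2)}\right\rfloor .
\end{equation}
Allowing sufficiently small errors $e_b$ does not change the exponent.

The weak trace criterion asks for $nT\to0$. By part (a) with $K=1$ and part (b) with $K=2$, a sequence of protocols with vanishing errors and limiting success probabilities $p_0,p_1\in(0,1)$ can meet it if and only if
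\begin{equation}\label{threshold}
(1-p_0)(1-p_1)\ge\epsilon^2(2-\epsilon^2).
\end{equation}
In the case of equality, one approaches the boundary slowly enough as $n$ grows.

If both bits are to fail equally often, the optimal failure probability $1-p_b$ is therefore $\epsilon\sqrt{2-\epsilon^2}$. For a trace $O(n^{-K})$ with $K\ge2$, the infimum of the failure probability is $\sqrt{1-\eta^{2K}}$, or about $\sqrt K\epsilon$ at weak coupling. No sequence of protocols with fixed positive success probabilities and vanishing errors has a trace that falls faster than every power of $n$.

\medskip
\noindent\textbf{The interferometer.}
The device of part (b) is built in four layers.

First, an inner interferometer with $m$ uses acts as a filter. It is tuned to the actual amplitude $\eta$, so that an unmarked photon never passes it when the channel is open. When the channel is blocked, it transmits with an amplitude close to $\eta$, which is the largest value that the Schwarz lemma allows.

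Second, the photon is divided among $R$ copies of this filter and recombined. This is error filtration \cite{GLMP}. It leaves the unmarked amplitude unchanged, and it lets a marked photon through with probability at most $1/R$.

Third, $K$ such stages are put in series, following the idea of AV. The resulting unit transmits with probability at most $R^{-K}$ when the channel is open, and with an amplitude close to $\eta^K$ when it is blocked.

Finally, an outer interferometer calls this unit $L$ times and distinguishes these two cases almost optimally.

\medskip
\noindent\textbf{Other encodings.}
Bob need not use a shutter. Let him choose among $M$ distinct amplitudes $z_b$. Put $K_b=K$ if $z_b\neq0$ and $K_b=1$ if $z_b=0$. Let $H^2$ be the space of power series in a variable $u$ with square-summable coefficients, and let $\mathcal K_b\subset H^2$ be spanned by
\begin{equation}
k_{b,j}(u)=\frac{u^j}{(1-\bar w_bu)^{j+1}},\qquad 0\le j<K_b .
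\end{equation}
We say that condition $C_K$ holds if
\begin{equation}\label{CK}
\Big\|\sum_bf_b\Big\|^2\ge\sum_bp_b\|f_b\|^2\quad\text{for all }f_b\in\mathcal K_b .
\end{equation}
It holds strictly if equality requires all $f_b=0$. This is a positivity test on one matrix of size at most $MK$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $p_b\in(0,1)$ and $K\ge1$.}

\emph{(a) If $C_{K+1}$ fails, there is a $c>0$ such that every protocol with $n\ge1$ uses, success probabilities at least $p_b$ and all $e_b\le c$ has $T\ge cn^{-K}$.}

\emph{(b) If $C_K$ holds strictly, then for all large $n$ there is a protocol with success probabilities $p_b$, all $e_b=0$, and $T=O(n^{-K})$. It uses one photon and a quantum memory on Alice's side.}

\medskip
For two messages, $C_K$ reads
\begin{equation}\label{two}
(1-p_0)(1-p_1)\ge c_K^2,
\end{equation}
where $c_K$ is the largest overlap between unit vectors of $\mathcal K_0$ and $\mathcal K_1$. For the shutter, $c_K^2=1-\eta^{2K}$, in agreement with Theorem 1. For a phase flip, $z_0=1$ and $z_1=-1$, we show in Methods that at fixed $K$
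\begin{equation}\label{phase}
c_K=\frac{K\epsilon^2}{2-\epsilon^2}+O(\epsilon^6).
\end{equation}

A protocol with phase flips was proposed in Ref.~\cite{Li14} and was found to leave a trace \cite{V15}. Theorem 2 shows that phase flips can meet the trace criterion, with failure probability $c_2=\epsilon^2+O(\epsilon^4)$. At weak coupling this is quadratically smaller than the failure probability of any protocol with a shutter that meets the criterion. For $\epsilon=0.1$ the two limits are about $1\%$ and $14\%$.

\medskip
\noindent\textbf{Transfer of a qubit.}
In the protocols of both theorems, the accepted unmarked state is exactly $\sqrt{p_b}\ket b$, where $\ket b$ is the output mode for message $b$. Take $p_0=p_1=p$, and let a qubit $\sum_b\alpha_b\ket b_B$ control Bob's setting. If Alice accepts without measuring $b$, the unmarked state is $\sqrt p\sum_b\alpha_b\ket b_B\ket b$ and the trace is at most $T$. Bob then measures his qubit in the conjugate basis and sends the result in a second run, which tells Alice whether to apply a phase flip. The qubit is transferred exactly, with no mark, with probability $p^2$, and the trace is still $O(n^{-K})$. We do not claim that $p^2$ is optimal for this task.

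\subsection*{Discussion}

\noindent The closest earlier bound is due to Mitchison and Massar \cite{MM}, who studied the identification of semi-transparent objects without absorption. If a mark is treated as an absorption, their inequality becomes $(1-p_0)(1-p_1)\ge\epsilon^2$, or $r\le\eta^2$. In their setting, a run ends as soon as the object is disturbed. Here a marked photon carries on, and Alice must reject it by interference. Their inequality is the first member of the family $r\le\eta^{2K}$. Theorem 1 shows that in the range $\eta^4<r<\eta^2$ the trace cannot fall faster than that of an ordinary reflected photon. Counterfactuality begins only with the second member. To our knowledge, neither this threshold nor the exponents of Eq.~\eqref{main} and Theorem 2 have been obtained before.

The results also settle, within the model, how far the losses of the experiment of Pan \emph{et al.}\ \cite{Pan} can be reduced. At fixed $\epsilon$, neither the Zeno effect nor any other strategy can make both the losses and the trace arbitrarily small. On the other hand, weak coupling is not needed for counterfactuality. Even if almost every passage marks the environment, both bits can be sent with a fixed positive probability and a trace far below $\epsilon^2/n$.

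Several limitations should be stated. Only the exponent in Eq.~\eqref{main} is sharp, not the prefactor. The constructions assume ideal optics and an exactly known $\eta$, and they use the channel many times. The one in Theorem 2 rests on a Ramsey argument, so its constants are enormous. Discarded runs do leave traces, and we make no claim of security.

The assumption of a fresh environment for each use is essential. If the same qubit environment is rotated by the same real matrix $V$ at every use, then $V^2-2\eta V+1=0$. The two amplitudes $2\eta V-V^2$ and $1-2\eta V+V^2$, suitably attenuated, then send both bits with no trace at all. Our bounds therefore do not apply to a pointer that is reused coherently, such as the frequency tag in the folded interferometer of Ref.~\cite{Pan}. The optimal trace for general environments with memory remains open.

\subsection*{Methods}

\noindent\textbf{Interferometers from polynomials.}
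Describing a protocol by a polynomial and passing to its diagonal is the polynomial method of query complexity \cite{Beals}. We also need the converse, which is known from lossless filter design \cite{Vaidyanathan} and quantum signal processing \cite{MW}.

\medskip
\noindent\textbf{Lemma 1.} \emph{Let $A(y)$ be a polynomial of degree $d$ with values in $\mathbb C^M$ and $\|A(y)\|\le1$ for $|y|=1$. There is a single-photon interferometer on $M+1$ modes in which one mode is multiplied by $y$ on $d$ occasions, and whose first $M$ output amplitudes are $A(y)$.}

\emph{Proof.} By the Fej\'er--Riesz theorem, $1-\|A\|^2=|h|^2$ on the unit circle for a polynomial $h$ of degree at most $d$. The vector $\hat A=(A,h)=\sum_la_ly^l$ has unit norm on the circle. For $d\ge1$, the coefficient of $y^d$ in $\|\hat A\|^2$ gives $\langle a_0,a_d\rangle=0$. Let $\Pi$ project onto $a_d$. Then $\hat A'=(1-\Pi+y^{-1}\Pi)\hat A$ is a polynomial of degree at most $d-1$ with unit norm on the circle, and $\hat A=(1-\Pi+y\Pi)\hat A'$. Induction on $d$ finishes the proof. $\square$

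\medskip
\noindent\textbf{Proof of Theorem 1(a).}
Put $\gamma=\sum_{k=1}^K2^k\|F_k(\eta)\|$. By Eq.~\eqref{key} and the Cauchy--Schwarz inequality,
\begin{equation}\label{gamma}
\gamma^2\le T\sum_{k=1}^K\binom nk\Big(\frac4{\epsilon^2}\Big)^k\le2T\Big(\frac{4n}{\epsilon^2}\Big)^K ,
\end{equation}
where we used $\binom nk\le n^k/k!$. Now remove the first $K$ derivatives of $F$ at $\eta$:
\begin{equation}
G(w)=\frac{F(w)-\sum_{k=1}^KF_k(\eta)(w-\eta)^k}{1+\gamma}.
\end{equation}
Then $\|G\|\le1$ on the unit disc. With $a=G(\eta)$ and $v=G(0)$, we have $G(w)=a+O((w-\eta)^{K+1})$ and
\begin{equation}\label{close}
\|a-F(\eta)\|\le\gamma,\qquad\|v-F(0)\|\le2\gamma .
\end{equation}

The values of $G$ lie in a finite-dimensional space. For $\|a\|<1$, its unit ball has an analytic automorphism $\varphi_a$, defined also on the closed ball, with $\varphi_a(a)=0$ and
\begin{equation}
1-\|\varphi_a(v)\|^2=\frac{(1-\|a\|^2)(1-\|v\|^2)}{|1-\langle a,v\rangle|^2};
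\end{equation}
see Theorem 2.2.2 of Ref.~\cite{Rudin}. The function $\varphi_a\circ G$ is bounded by 1 and has a zero of order at least $K+1$ at $\eta$. Dividing it by $[(\eta-w)/(1-\eta w)]^{K+1}$ and applying the maximum principle gives $\|\varphi_a(v)\|\le\eta^{K+1}$. Hence
\begin{equation}\label{schwarz}
(1-\|a\|^2)(1-\|v\|^2)\ge(1-\eta^{2K+2})\,|1-\langle a,v\rangle|^2 .
\end{equation}
If $\|a\|=1$, then $G$ is constant and both sides vanish.

By Eq.~\eqref{close}, $\|a\|^2\ge p_0-2\gamma$ and $\|v\|^2\ge p_1-4\gamma$. The left side of Eq.~\eqref{schwarz} is therefore at most $1-r+6\gamma$. Splitting the inner product with $D_0$ and $D_1$ gives $|\langle F(\eta),F(0)\rangle|\le\sqrt{e_0}+\sqrt{e_1}$, so
\begin{equation}
|\langle a,v\rangle|\le\sqrt{e_0}+\sqrt{e_1}+3\gamma .
\end{equation}
The right side of Eq.~\eqref{schwarz} is at least $1-\eta^{2K+2}-2|\langle a,v\rangle|$. Together these give
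\begin{equation}
r\le\eta^{2K+2}+2(\sqrt{e_0}+\sqrt{e_1})+12\gamma ,
\end{equation}
and Eq.~\eqref{bound} follows from Eq.~\eqref{gamma} and $12\sqrt2<17$. $\square$

\medskip
\noindent\textbf{Proof of Theorem 1(b).}
\emph{The filter.} The polynomial
\begin{equation}
q(w)=\frac{\eta-w}{1-\eta w}\cdot\frac{1-(\eta w)^m}{1+\eta^m}
\end{equation}
has degree $m$ and is bounded by 1 on the disc. It satisfies $q(\eta)=0$ and $q(0)=\eta/(1+\eta^m)$. Since $r<\eta^{2K}$, we can fix $m$ so that $y_*=q(0)^K$ satisfies $y_*^2>r$.

Realize $q$ by Lemma 1, with each multiplication being one use of the channel, and discard the second output. When the channel is blocked, the transmission amplitude is $q(0)$ and no mark accompanies it. When it is open, the amplitude is a contraction $Q$ on $m$ environments. Writing $\ket\chi$ also for products of initial states, Eq.~\eqref{state} gives $\langle\chi|Q|\chi\rangle=q(\eta)=0$.

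\emph{The unit.} Splitting the photon equally among $R$ filters and recombining it gives the amplitude $\bar Q=R^{-1}\sum_iQ^{(i)}$. The vectors $Q^{(i)}\ket\chi$ have marks in disjoint sets of environments, so they are orthogonal to each other and to $\ket\chi$. Thus $\|\bar Q\ket\chi\|^2\le1/R$. Put $K$ such stages in series. The amplitude of the resulting unit is $y_*$ when the channel is blocked. When it is open, the amplitude is a contraction $Y$ with
\begin{equation}\label{Y}
\langle\chi|Y|\chi\rangle=0,\qquad\|Y\ket\chi\|^2\le R^{-K}.
\end{equation}

\emph{The outer interferometer.} Put $t=y/y_*$ and
\begin{equation}
g=\frac{(1-p_0)t}{1-p_0t},\qquad A(y)=\big(\sqrt{p_0}\,(1-g),\ \sqrt{p_1}\,g\big).
\end{equation}
For $|y|\le1$ we have $p_0|t|\le r/y_*<1$ and $r|t|^2<1$. Expanding the squares gives
\begin{equation}
1-\|A\|^2=\frac{(1-p_0)(1-r|t|^2)}{|1-p_0t|^2}>0 .
\end{equation}
Replace $g$ by the polynomial $g_L=g\,[1-(p_0t)^L]/(1-p_0^L)$ of degree $L$. It converges to $g$ uniformly on $|y|\le1$, so for large $L$ the resulting polynomial $A_L$ is bounded by 1. Moreover,
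\begin{equation}
A_L(0)=(\sqrt{p_0},0),\qquad A_L(y_*)=(0,\sqrt{p_1}).
\end{equation}
Realize $A_L$ by Lemma 1, with a fresh unit for each multiplication by $y$. The uses of the channel are made one after another, with the other modes held in delay lines. There are $KLmR$ of them.

When the channel is blocked, the accepted state is $A_L(y_*)$ and $T_1=0$. When it is open, the unmarked accepted state is $A_L(0)$ by Eq.~\eqref{Y}. This gives the stated $p_b$ and $e_b$.

Divide the marked accepted state according to the first unit that contains a mark. These $L$ parts are orthogonal. Each has squared norm at most $R^{-K}$, by Eq.~\eqref{Y} and because all later operations are contractions. Hence $T_0\le LR^{-K}$. $\square$

\medskip
\noindent\textbf{Proof of Theorem 2(a).}
Suppose that the claim is false. Then there is a sequence of protocols with success probabilities at least $p_b$, $e_b\to0$ and $n^KT\to0$. By Eq.~\eqref{key}, $F_k(w_b)\to0$ for $1\le k\le K$ whenever $z_b\neq0$. For $b\ne b'$ we also have
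\begin{equation}
|\langle F(w_b),F(w_{b'})\rangle|\le\sqrt{e_b}+\sqrt{e_{b'}}\to0 .
\end{equation}

Let $\Pi_+$ remove the negative Fourier modes of a function on the unit circle, and let $\bar F$ be the componentwise conjugate of $F$. Since $\|F\|\le1$, we have $\|\Pi_+(\bar Ff)\|\le\|f\|$ for $f\in H^2$. The inner product with $k_{b,j}$ extracts the $j$th Taylor coefficient at $w_b$, so the product rule gives
\begin{equation}
\Pi_+(\bar Fk_{b,j})=\sum_{l=0}^j\overline{F_l(w_b)}\,k_{b,j-l}.
\end{equation}
Fix $f=\sum_bf_b$ with $f_b$ in the spaces that define $C_{K+1}$. Then $\Pi_+(\bar Ff)=\sum_b\overline{F(w_b)}f_b+o(1)$, and therefore $\|f\|^2\ge\sum_bp_b\|f_b\|^2-o(1)$. Thus $C_{K+1}$ holds, a contradiction. $\square$

\medskip
\noindent\textbf{Proof of Theorem 2(b).}
We use the Nevanlinna--Pick theorem with multiplicities \cite{FF,BGR}. For the present data it states that $C_K$ holds if and only if there is an analytic function from the open disc to the closed unit ball of $\mathbb C^M$ that equals $\sqrt{p_b}\ket b+O((w-w_b)^{K_b})$ near each $w_b$.

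This controls only the sums $\sum_{|S|=k}\partial_SP$, whereas the trace involves each derivative separately. We cannot symmetrize $P$ by permuting its variables, because the uses of the channel occur in a fixed order. The next lemma takes the place of symmetrization. Quantitative versions are known \cite{Jakobsen,GST}, and we include a short proof of existence.

\medskip
\noindent\textbf{Lemma 2.} \emph{For every $d$ and $\delta'>0$ there are an $N$ and a random sequence $\tau_1<\dots<\tau_d$ in $\{1,\dots,N\}$ with the following property. For all $I,J\subseteq\{1,\dots,d\}$ of equal size, the distributions of $\tau_I=\{\tau_i:i\in I\}$ and $\tau_J$ differ by at most $\delta'$ in $\ell^1$ norm.}

\emph{Proof.} Let $\nu$ be the number of pairs $(I,J)$. Consider a game in which one player chooses $\tau$ and the other chooses functions $\phi_{IJ}$ from subsets of $\{1,\dots,N\}$ to $[-1,1]$. The payoff is $\sum_{I,J}[\phi_{IJ}(\tau_I)-\phi_{IJ}(\tau_J)]$.

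Given the $\phi_{IJ}$, colour each subset of size at most $d$ by its $\nu$ function values, rounded down to multiples of $\delta'/\nu$. The number of colours does not depend on $N$. By Ramsey's theorem, for $N$ large enough in terms of $d$ and $\delta'$, some $d$-element set has all its subsets of each size coloured alike. For this $\tau$ the payoff is at most $\delta'$.

The payoff is linear in $\phi$, so the minimax theorem gives one distribution of $\tau$ with expected payoff at most $\delta'$ for every $\phi$. The maximum over $\phi$ is the sum of the $\ell^1$ distances. $\square$

\medskip
We also use the fact that Alice can realize any combination $\sum_i\alpha_iP^{(i)}$ of realizable amplitudes in $\mathbb C^M$, with $\alpha_i\ge0$ and $\sum_i\alpha_i\le1$ \cite{CW}. She adds a protocol that always discards, to make the weights sum to one. She then prepares a memory in the state $\sum_i\sqrt{\alpha_i}\ket i$, runs protocol $i$ controlled on it, and accepts only if the memory is found in its initial state. A multi-affine monomial times a unit vector is realizable, by sending the photon through the corresponding uses.

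\emph{Step 1: an approximate solution.} Since $C_K$ is strict, it still holds with $\lambda^2p_b$ in place of $p_b$ for some $\lambda>1$. Take the corresponding interpolating function. The Fej\'er means of its Taylor series are polynomials bounded by 1, and they converge to it with all derivatives inside the disc. So for any $\delta>0$ there is a polynomial $A$ with $\|A\|\le1$ and
\begin{equation}
\sum_b\Big(\|A(w_b)-\lambda\sqrt{p_b}\ket b\|+\!\!\sum_{1\le k<K_b}\!\!\|A_k(w_b)\|\Big)\le\delta .
\end{equation}
Lemma 1 gives a realizable amplitude $P_0(x_1,\dots,x_d)$ with diagonal $A$.

\emph{Step 2: averaging over time slots.} With $\tau$ from Lemma 2, the amplitude $P_1=\mathbb E\,P_0(x_{\tau_1},\dots,x_{\tau_d})$ is realizable. For $|S|=k$,
\begin{equation}
\partial_SP_1(w_b)=\sum_{|I|=k}\Pr(\tau_I=S)\,\partial_IP_0(w_b).
\end{equation}
Comparing the distribution of each $\tau_I$ with that of $\tau_{\{1,\dots,k\}}$ gives
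\begin{equation}
\sum_{|S|=k}\|\partial_SP_1(w_b)\|\le\|A_k(w_b)\|+\delta'\sum_{|I|=k}\|\partial_IP_0(w_b)\| .
\end{equation}
Define the residuals $\xi_{b,\emptyset}=A(w_b)-\lambda\sqrt{p_b}\ket b$ and $\xi_{b,S}=\partial_SP_1(w_b)$ for $1\le|S|<K_b$. We choose $\delta'$ after $P_0$, small enough that $\sum_{b,S}\|\xi_{b,S}\|\le2\delta$.

\emph{Step 3: exact cancellation.} Let $h_b$ be the polynomial of degree less than $MK$ that equals $\delta_{bb'}+O((w-w_{b'})^K)$ near every $w_{b'}$. Let $H_b(x')$ be the symmetric multi-affine polynomial in $MK$ new variables with diagonal $h_b$. At a diagonal point, its mixed derivatives of a given order are all equal. Those of orders $1,\dots,K-1$ therefore vanish at every $w_{b'}$. Put
\begin{equation}
P_2=\frac1\lambda\Big[P_1-\sum_{b,S}\xi_{b,S}\,H_b(x')\prod_{j\in S}(x_j-w_b)\Big].
\end{equation}
By construction, $P_2(w_b)=\sqrt{p_b}\ket b$ and $\partial_SP_2(w_b)=0$ for $1\le|S|<K_b$, where $S$ may now include new variables.

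Expand the subtracted sum in monomials. The norms of its coefficients add up to at most $C\delta$, where $C$ is $2^{K+1}$ times the largest sum of absolute coefficients of any $H_b$. This constant depends on neither $\delta$ nor $N$. If $\delta$ is chosen at the outset with $1+C\delta\le\lambda$, then $P_2$ is realizable with $N+MK$ uses.

\emph{Step 4: filtration.} Replace each use by an equal superposition of $R$ consecutive uses, followed by recombination. The operator $R^{-1}\sum_iV_i$ maps $\ket\chi$ to $\eta\ket\chi$ plus an orthogonal vector of norm $\epsilon/\sqrt R$. So Eq.~\eqref{state} holds for $P_2$ with $\epsilon$ replaced by $\epsilon/\sqrt R$ and with $w_b$ unchanged. An absorbed photon is never accepted. Hence the success probabilities are $p_b$, all $e_b=0$, and
\begin{equation}
T_b=\sum_{|S|\ge K}\Big(\frac{\epsilon^2|z_b|^2}{R}\Big)^{|S|}\|\partial_SP_2(w_b)\|^2=O(R^{-K}).
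\end{equation}
Taking $R=\lfloor n/(N+MK)\rfloor$ completes the proof. $\square$

\medskip
\noindent\textbf{The overlap for two messages.}
For $M=2$, Eq.~\eqref{CK} is
\begin{equation}
(1-p_0)\|f_0\|^2+(1-p_1)\|f_1\|^2+2\,\mathrm{Re}\langle f_0,f_1\rangle\ge0 ,
\end{equation}
which is equivalent to Eq.~\eqref{two}. Put $\beta_\rho(u)=(\rho-u)/(1-\rho u)$. The space $\mathcal K_b$ of order $K$ at a real point $\rho$ is the orthogonal complement of $\beta_\rho^KH^2$. For the shutter, the other space consists of the constants, so $c_K^2=1-\beta_\eta(0)^{2K}=1-\eta^{2K}$.

For the phase flip, note that the interpolation problem, and hence $c_K$, is unchanged by automorphisms of the disc. We move the points $\pm\eta$ to $0$ and $\rho=2\eta/(1+\eta^2)$. One space then consists of the polynomials of degree less than $K$. The projection of such a polynomial $f$ onto $\beta_\rho^KH^2$ has norm $\|\Pi_+(\bar\beta_\rho^Kf)\|=\|B^\dagger f\|$, where $B=\beta_\rho(Z)^K$ and $Z$ is the $K\times K$ shift matrix. Thus, exactly,
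\begin{equation}
c_K^2=\|1-BB^\dagger\| .
\end{equation}
With $\Delta=1-\rho^2=\epsilon^4/(2-\epsilon^2)^2$ we have
\begin{equation}
\beta_\rho(Z)=1-\frac\Delta2\Big(1+2\sum_{k\ge1}Z^k\Big)+O(\Delta^2).
\end{equation}
It follows that $1-BB^\dagger=K\Delta J+O(\Delta^2)$, where $J$ is the matrix with all entries equal to 1. Since $\|J\|=K$, we get $c_K=K\sqrt\Delta\,[1+O(\Delta)]$, which is Eq.~\eqref{phase}.

\section*{Data availability}
\noindent This work is theoretical. No experimental or simulated data were produced.

\end{document}
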